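\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bX}{\mathbb X}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\lto}{\rightsquigarrow}

\begin{document}
\title{\bf Central limit theory for the travelling salesman problem in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ centres independently and uniformly in the unit cube of $\R^d$, and replace each by an independent finite cluster of points with law $\nu$, scaled by $n^{-1/d}$. For $d=3,4$ and almost every $\nu$, we prove a central limit theorem (CLT) for the length of the shortest Euclidean tour through the resulting points, with variance asymptotic to a positive multiple of $n^{1-2/d}$. In particular, the CLT holds once an arbitrarily small proportion of the points of an independent uniform sample is replaced by clusters of a randomly chosen law. For the unperturbed sample, we show that the CLT holds provided asymptotically optimal tours have unique local statistics. Both results follow from a general theorem, which derives the CLT from a condition on the spatially averaged mean cost of inserting a finite pattern. The proof moves the points by a volume-preserving flow and does not assume stabilization.
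\end{abstract}

\section{Introduction}

The travelling salesman problem (TSP) on random points is the basic example in the probability theory of Euclidean optimization. Beardwood, Halton and Hammersley \cite{BHH} proved that the shortest tour through $n$ independent uniform points of the unit cube in $\R^d$ has length asymptotic to a constant times $n^{1-1/d}$. Their subadditive method has grown into a general first order theory \cite{Steele,Yukich}. Mitsche and Penrose \cite{MP} extended it to general edge weights and to parameters of random geometric graphs. They work in the thermodynamic limit, where all local features are scaled with the typical spacing $n^{-1/d}$.

Much less is known at second order. The tour length has fluctuations of order $n^{1/2-1/d}$ (see \cite{Steele,Rhee,Ch19}), and its asymptotic normality is a long-standing question \cite{Ch14}. The usual route to a CLT is \emph{stabilization}, which settles the minimum spanning tree \cite{KL,PY}. It requires the effect of inserting a point to be determined by the points nearby. This is hard to check for a global optimization problem, and \cite{MP} anticipates Gaussian limits only in subcritical regimes, where it is automatic.

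Recently Su \cite{Su} proved the CLT for the planar TSP. That proof uses the fact that cutting out a square of side $R$ costs $O(R)$, the same order as the fluctuations inside the square. For $d\ge3$ the cutting cost $R^{d-1}$ is far larger than the fluctuations $R^{d/2}$, and we know of no earlier CLT for the tour length in these dimensions.

Here we treat $d=3$ and $d=4$. We allow each of the $n$ uniform points to be the centre of an independent cluster of cities with law $\nu$, in thermodynamic scaling. One-point clusters give the classical model. We prove the following.
\begin{itemize}
\item The CLT holds whenever the mean cost of inserting a fixed pattern, averaged over a large cube, is asymptotically independent of the points outside the cube (Theorem \ref{th:gen}). This is a first order condition.
\item The condition holds for almost every $\nu$ (Theorem \ref{th:ae}). Thus the CLT holds after an arbitrarily small random perturbation of any given cluster law, including the classical one.
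\item In the classical model, the condition holds unless there are asymptotically optimal tours with different local statistics (Theorem \ref{th:unif}).
\end{itemize}
We do not prove that the classical model is among the good ones, so the unconditional CLT for independent uniform points remains open for $d\geq 3$.

To explain the method, we describe two ways in which a CLT might fail. First, two phases with different local statistics might have the same cost per unit volume, as in the three-dimensional random field Ising model \cite{Imbrie}. The optimum would then behave like the smaller of two Gaussian variables. Such a tie produces a corner in the limiting constant of the law of large numbers. Corners occur only for a null set of parameters, an idea familiar from the Gibbs phase rule \cite{Israel}.

Second, the optimal tour might have a hidden crystalline order, whose translates compete with each other. No spatial average detects this, and our main task is to exclude it. We shift the points in most of a cube by a fixed vector, in two opposite directions, using a volume-preserving flow. The first order changes in length cancel. What remains is at most of order $R^{d-2}$, which does not exceed $R^{d/2}$ when $d\le4$.

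Opposite deformations go back to Pfister \cite{Pfister}. The comparison of $R^{d-2}$ with $R^{d/2}$ is due to Aizenman and Wehr \cite{AW}, for random field spin systems with a continuous symmetry; see also \cite{DHP}. To handle the borderline case $d=4$ we choose a scale at which the functional is nearly additive and then use Gaussian tails, as Su \cite{Su} does for the cutting error in the plane. What is new here is the use of translations of the points as the continuous symmetry, and the deduction of a CLT from the resulting control of the chaos kernels.

\textbf{Organization of the paper.} Section \ref{secstate} contains the statements, and Section \ref{secest} some estimates for tours. In Section \ref{secapp} we apply the general theorem to random cluster laws and to uniform points. The general theorem is proved in Section \ref{secproof}.

\section{Statement of general results}\label{secstate}

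\subsection{Preliminaries}

Throughout, $d\in\{3,4\}$. We write $o$ for the origin, $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $[k]:=\{1,\dots,k\}$. By convention $\dist(x,\varnothing):=0$. A \emph{cube} is a translate of $Q_s:=[-s/2,s/2]^d$ with $s\ge1$. The letter $c$ denotes positive finite constants that never depend on the cubes under consideration.

For finite $\cX\subset\R^d$, let $T(\cX)$ be the length of a shortest tour of $\cX$, with $T(\cX):=0$ if $|\cX|\le1$. We fix a measurable rule that picks an optimal tour of each finite set. By the triangle inequality, any closed curve through $\cX$ has length at least $T(\cX)$.

A \emph{cluster} is an element $C=(a_1,\dots,a_k)$ of the disjoint union $\cC$ of the spaces $(\R^d)^k$, $k\ge1$. Put $|C|:=k$, $r(C):=\max_i\|a_i\|$, $tC:=(ta_1,\dots,ta_k)$ and $x+C:=\{x+a_1,\dots,x+a_k\}$. We also write $o$ for the cluster consisting of the origin alone. A probability measure $\nu$ on $\cC$ is \emph{admissible} if $|C|$ and $r(C)$ have finite moments of all orders.

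Let $X_1,X_2,\dots$ be uniform on $Q_1$ and let $C_1,C_2,\dots$ have admissible law $\nu$, all independently. Set
\[
\cX_n:=\bigcup_{i=1}^n\,(X_i+n^{-1/d}C_i).
\]
We say that $\nu$ \emph{obeys the CLT} if there is $\tau^2\in(0,\infty)$ such that, as $n\to\infty$,
\[
\frac{\Var T(\cX_n)}{n^{1-2/d}}\to\tau^2,\qquad
\frac{T(\cX_n)-\E T(\cX_n)}{n^{1/2-1/d}}\ \Longrightarrow\ N(0,\tau^2).
\]

Let $\cH$ be a Poisson process on $\bX:=\R^d\times\cC$ with intensity $dz:=dx\,\nu(dC)$. We regard $z=(x,C)$ as a cluster with \emph{centre} $x$ and points $x+C$. For $A\subset\R^d$ let $\bX_A:=A\times\cC$, let $\cH_A$ be the restriction of $\cH$ to $\bX_A$, and let $[\cH_A]$ be the set of all points of the clusters in $\cH_A$. Almost surely no two clusters share a point. For a cube $A$ put $L_A:=T([\cH_A])$.

\subsection{The insertion condition}

Let $B\subset A$ be cubes. We always write $R$ for the side of $B$. Let $\cG_B:=\sigma(\cH_{A\setminus B})$, so that conditioning on $\cG_B$ means integrating out $\cH_B$. Define
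\[
\Delta_A(x,C):=T([\cH_A]\cup(x+C))-L_A,
\]
\[
m_{A,B}(C):=R^{-d}\int_B\E[\Delta_A(x,C)\mid\cG_B]\,dx .
\]
Given random variables $Z_{A,B}$ and a constant $a$, we write $Z_{A,B}\lto a$ if $\E|Z_{A,B}-a|\to0$ as $R\to\infty$, uniformly over pairs $B\subset A$. Our condition on $\nu$ is as follows.
\begin{itemize}
\item[(H)] For each $C\in\cC$ there is a constant $\psi(C)$ such that $m_{A,B}(C)\lto\psi(C)$.
\end{itemize}

Given $z=(z_1,\dots,z_k)\in\bX^k$ with $z_i=(x_i,C_i)$, and nonempty $I\subset[k]$, let $C_I$ be the cluster listing the points $x_i-x_1+a$ for $i\in I$ and $a\in C_i$. Under (H), set
\begin{equation}\label{kappa}
\kappa_k(z):=\sum_{\varnothing\ne I\subset[k]}(-1)^{k-|I|}\psi(C_I).
\end{equation}
A \emph{shape} is a tuple $w\in\bX^k$ with $x_1=o$. The set $\cS_k$ of shapes carries the measure $dw:=\nu(dC_1)\,dz_2\cdots dz_k$. Let $\cS_{k,K}$ be the set of shapes with all $\|x_i\|\le K$; it has finite measure. We write $x+w$ for the tuple $w$ with all centres translated by $x$.

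\subsection{Central limit theorems}

\begin{theo}[General CLT]\label{th:gen}
If $\nu$ is admissible and satisfies (H), then $\nu$ obeys the CLT, with $\tau^2=\sigma^2-\alpha^2$, where
\[
\sigma^2:=\sum_{k\ge1}\frac1{k!}\int_{\cS_k}\kappa_k(w)^2\,dw<\infty,\qquad \alpha:=\int\psi\,d\nu .
\]
Also, as $s\to\infty$, we have $s^{-d}\Var L_{Q_s}\to\sigma^2$ and $s^{-d/2}(L_{Q_s}-\E L_{Q_s})\Rightarrow N(0,\sigma^2)$.
\end{theo}

Our main result has no unverified hypothesis.

\begin{theo}[CLT for almost every cluster law]\label{th:ae}
Let $C^*_1,C^*_2,\dots$ be independent clusters, whose common law is admissible and has a strictly positive Lebesgue density on each $(\R^d)^k$. Let $p_1,p_2,\dots$ be positive numbers with sum $1$. Then for every admissible $\nu_0$ and every $\eps\in(0,1]$, almost surely the law
\[
\nu:=(1-\eps)\nu_0+\eps\sum_{j\ge1}p_j\delta_{C^*_j}
\]
is admissible, satisfies (H) and obeys the CLT.
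\end{theo}

\noindent{\bf Remarks.} (a) The law $\nu$ is drawn first and is then held fixed as $n\to\infty$. For example, $C_j^*$ could consist of a geometric number of independent standard Gaussian points.

(b) The same random perturbation works for every $\nu_0$. This is what we mean by `almost every', in the spirit of prevalence \cite{HSY}. In particular, the laws obeying the CLT are dense in total variation. When $\nu_0=\delta_o$, all but a proportion of about $\eps$ of the clusters are single uniform points.

\medskip
Now take $\nu=\delta_o$, so that $[\cH_{Q_s}]$ is a homogeneous Poisson process in $Q_s$. Consider random tours $\Gamma_s$ of this set, each a measurable function of the points, for $s$ in a sequence tending to infinity. Call them \emph{asymptotically optimal} if $\E\len(\Gamma_s)=\E L_{Q_s}+o(s^d)$. A \emph{local statistic} of a tour $\Gamma$ is a sum
\[
S_\phi(\Gamma):=\sum_{y_1,\dots,y_k}\ \sum_{y'\sim y_1}\phi(y'-y_1,\,y_2-y_1,\dots,y_k-y_1).
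\]
Here $y_1,\dots,y_k$ run over distinct points, and $y'$ runs over the neighbours of $y_1$ in $\Gamma$. The function $\phi$ is bounded and measurable, and vanishes when $\max_i\|y_i-y_1\|$ is sufficiently large.

\begin{theo}[Independent uniform points]\label{th:unif}
Suppose that for each $\phi$ there is a constant $\bar\phi$ such that $s^{-d}\E S_\phi(\Gamma_s)\to\bar\phi$ for every asymptotically optimal sequence $(\Gamma_s)$. Then $\delta_o$ satisfies (H). Hence the CLT holds for the shortest tour through $n$ independent uniform points.
\end{theo}

The hypothesis concerns only distributions. Unlike asymptotic essential uniqueness \cite{Aldous}, it does not ask two nearly optimal tours of the same points to share their edges.

\section{Preliminary estimates}\label{secest}

\subsection{Insertion and cutting}

Moving one point through a distance $\delta$ changes $T$ by at most $2\delta$, and
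\[
T(\cX)\le T(\cX\cup\{y\})\le T(\cX)+2\dist(y,\cX).
\]
Hence, for clusters $C=(a_i)$ and $C'=(a_i')$ of the same size,
\begin{equation}\label{lip}
|\Delta_A(x,C)-\Delta_A(x,C')|\le2\sum_i\|a_i-a_i'\|.
\end{equation}
For $x\in A$, the distance from $x$ to the nearest centre in $\cH_A$ exceeds $t$ with probability at most $e^{-ct^d}$. The cluster at that centre has law $\nu$. So $\dist(x,[\cH_A])$ has moments bounded uniformly in $A$ and $x\in A$. Since $0\le\Delta_A(x,C)\le2\dist(x,[\cH_A])+2|C|r(C)$, we obtain
\begin{equation}\label{mom}
\|\Delta_A(x,C)\|_q\le c_q+2|C|r(C),\qquad x\in A,\ q\ge1 .
\end{equation}
The same argument applies if $\cH_A$ is replaced by a fixed number $m\ge s^d/2$ of independent clusters with uniform centres, where $s$ is the side of $A$.

By \eqref{lip} and \eqref{mom}, the function $\psi$ in (H) is continuous, depends only on the set of points of $C$ up to translation, and is nondecreasing in this set. In particular $\kappa_k$ is continuous, symmetric and translation invariant.

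The next lemma is a version of the usual boundary estimate; compare \cite{Yukich}. Let $B^\circ$ be the interior of $B$, let $v$ be a corner of $B$, and put $T_v(\cX):=T(\cX\cup\{v\})$.

\begin{lemm}[Cutting]\label{lem:cut}
Given finite $\cX,\cY\subset\R^d$, set $\cW:=(\cX\cap B^\circ)\cup(\cY\setminus B^\circ)$ and
\[
\mathrm{err}:=cR\,(1+|\cY|+|\cW|)^{\frac{d-2}{d-1}}+2\sum_{y\in\cW}\dist(y,\partial B).
\]
For any tour $\Gamma$ of $\cX\cup\cY\cup\{v\}$, there are tours of $\cX\cup\{v\}$ and of $\cY\cup\{v\}$ with total length at most $\len(\Gamma)+\mathrm{err}$. The second of them contains every edge of $\Gamma$ with both ends in $\cY\cap B^\circ$. Moreover,
\begin{equation}\label{cut}
0\le T_v(\cX)+T_v(\cY)-T_v(\cX\cup\cY)\le\mathrm{err}.
\end{equation}
\end{lemm}

\begin{proof}
Let $\Gamma_1$ consist of those maximal arcs of $\Gamma$ in $B^\circ$ on which a point of $\cY$ is visited, and let $\Gamma_2$ be the rest of $\Gamma$. Let $P\subset\partial B$ consist of $v$, the endpoints of these arcs, and a nearest boundary point to each point of $\cW$. Then $|P|\le1+2|\cY|+|\cW|$. The worst-case bound for tours in dimension $d-1$ (see \cite{Steele}), applied on each face, gives a tour $S$ of $P$ of length at most $cR|P|^{(d-2)/(d-1)}$.

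For $i=1,2$, the network $\Gamma_i\cup S$ is connected and its vertices of odd degree lie in $P$. Doubling some edges of $S$ makes it Eulerian. Attach the points of $\cY\setminus B^\circ$ to the first network, and those of $\cX\cap B^\circ$ to the second, by doubled segments. Shortcutting the two Euler circuits gives the required tours.

This proves the upper bound in \eqref{cut}. The lower bound follows by concatenating two tours at $v$.
\end{proof}

\begin{lemm}[First order behaviour]\label{lem:lln}
For admissible $\nu$, the limit $\beta(\nu):=\lim_{s\to\infty}s^{-d}\E L_{Q_s}$ exists and is finite. Let $\cX:=[\cH_{A\setminus B}]$. Let $\cY$ be the point set of an independent Poisson process of clusters, with centres of unit intensity in $B$ and an admissible cluster law $\nu'$. Then
\begin{equation}\label{lln}
R^{-d}\,\E[T(\cX\cup\cY)-T_v(\cX)\mid\cG_B]\lto\beta(\nu').
\end{equation}
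\end{lemm}

\begin{proof}
The function $b(s):=\E L_{Q_s}$ is finite and nondecreasing. Divide $Q_{kR}$ into $k^d$ cubes, and join their tours through a closed path of length $2k^dR$ that visits a corner of each. This gives $b(kR)\le k^d(b(R)+cR)$. Hence $\limsup_s s^{-d}b(s)\le R^{-d}(b(R)+cR)$ for all $R\geq1$, so the limit exists.

A cluster $(x,C)$ contributes to $\cW$ only if $\dist(x,\partial B)\le r(C)$, and the points that it contributes then lie within $r(C)$ of $\partial B$. Therefore $|\cW|$ and $\sum_{y\in\cW}\dist(y,\partial B)$ have means $O(R^{d-1})$, and $\E[\mathrm{err}]=O(R^{d-1/(d-1)})$. The distances from $v$ to $\cY$ and to $\cX\cup\cY$ have bounded means, by the argument for \eqref{mom}. Thus by \eqref{cut},
\[
\E|T(\cX\cup\cY)-T_v(\cX)-T(\cY)|=o(R^d)
\]
uniformly in $A$, which gives \eqref{lln}.
\end{proof}

\begin{lemm}[Long edges]\label{lem:long}
Let $0<t\le R$. In an optimal tour of any finite set, at most $c(R/t)^d$ edges of length at least $t$ have an endpoint in a given cube of side $R$.
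\end{lemm}

\begin{proof}
Orient the tour. Suppose that distinct edges $(a,b)$ and $(a',b')$ have lengths $t\le l\le l'$, that $\|a-a'\|\le t/4$, and that their unit direction vectors differ by at most $1/4$. Then
\[
\|a-a'\|+\|b-b'\|\le t/2+(l'-l)+l/4<l+l'.
\]
Replacing the two edges by $aa'$ and $bb'$ would therefore give a shorter tour. So only boundedly many edges of length at least $t$ start in any set of diameter $t/4$. Reverse the orientation to treat the other endpoints.
\end{proof}

We shall deform edges by means of the elementary inequality
\begin{equation}\label{second}
\|e+h\|\le\|e\|+\frac{e\cdot h}{\|e\|}+\frac{\|h\|^2}{2\|e\|},\qquad e,h\in\R^d,\ e\ne o .
\end{equation}

\subsection{Chaos kernels}

We use the Mecke formula and the Wiener--It\^o chaos expansion; see \cite[Chapters 4 and 18]{LP}. For a function $G$ of $\cH_A$, let $D_zG$ be the change in $G$ on adding the cluster $z$, and let $D^k_zG$ be the iterated difference for a tuple $z\in\bX_A^k$. If $\E G^2<\infty$, then $G=\E G+\sum_{k\ge1}I_k(f_k)/k!$. Here $f_k(z):=\E D_z^kG$ are the \emph{kernels} of $G$, and $I_k$ is the multiple Wiener--It\^o integral. Moreover
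\begin{equation}\label{fock}
\Var G=\sum_{k\ge1}\frac1{k!}\int f_k^2\ \le\ \sum_{k\ge1}\frac k{k!}\int f_k^2=\int\E(D_zG)^2\,dz .
\end{equation}
We call the contribution of a set of tuples to the first sum its \emph{weight}. The kernels of $\E[G\mid\cH_U]$ are those of $G$, restricted to tuples with all centres in $U$. These facts also apply conditionally on $\cG_B$, with $G$ viewed as a function of $\cH_B$.

For $z\in\bX^k$ define
\begin{equation}\label{gdef}
g_{k,B}(z):=\E[D^k_zL_A\mid\cG_B]=\sum_{\varnothing\ne I\subset[k]}(-1)^{k-|I|}\,\E[\Delta_A(x_1,C_I)\mid\cG_B].
\end{equation}
The last expression makes sense even if some centres lie outside $A$. By \eqref{mom}, for each $K$ and $q$, the norm $\|g_{k,B}(x+w)\|_q$ is bounded, uniformly in $B\subset A$ and $x\in A$, by a function of $w$ that has all moments on $\cS_{k,K}$. By \eqref{fock} and \eqref{mom},
\begin{equation}\label{bessel}
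\frac1{k!}\int_{\bX_B^k}\E\, g_{k,B}(z)^2\,dz\le\int_{\bX_B}\E(D_zL_A)^2\,dz\le cR^d .
\end{equation}

\section{Applications of the general theorem}\label{secapp}

In this section we verify (H) in the settings of Theorems \ref{th:ae} and \ref{th:unif}. We write $m$ for $m_{A,B}$. We repeatedly use the following observation. Suppose that for every $\delta>0$ there are variables $Z'_{A,B}$, converging to a constant in the sense of $\lto$, with $\E|Z_{A,B}-Z'_{A,B}|\le\delta$ whenever $R$ is large. Then $Z_{A,B}$ also converges to a constant in this sense.

\subsection{Dilating a cluster}

First we show that it is enough to control differences of insertion costs.

\begin{lemm}\label{lem:const}
Suppose that for each $C\in\cC$ there is a constant $\psi_0(C)$ such that $m(C)-m(o)\lto\psi_0(C)$. Then (H) holds.
\end{lemm}

\begin{proof}
Fix $\ell\ge1$. Let $\langle\cdot\rangle$ denote the average over shapes $w=((o,C),(y,C'))$, with $y$ uniform in $Q_\ell$ and $C,C'$ independent with law $\nu$. Put
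\[
Z:=\Big\langle R^{-d}\int_Bg_{2,B}(x+w)\,dx\Big\rangle=\big\langle m(C_{\{1,2\}})-m(C_{\{1\}})-m(C_{\{2\}})\big\rangle .
\]
By the hypothesis and dominated convergence, $Z+m(o)$ converges to a constant in the sense of $\lto$.

The pairs $(x,y)$ with $x+y\notin B$ contribute $O(1/R)$ to $\E|Z|$, for fixed $\ell$. By \eqref{bessel} and the Cauchy--Schwarz inequality, the other pairs contribute at most $c\ell^{-d/2}$. Since $\ell$ is arbitrary, $m(o)$ converges to a constant, and (H) follows.
\end{proof}

For a point $p$ of a tour, let $\mathbf n(p)$ be the sum of the two unit vectors pointing to $p$ from its neighbours (zero for a one-point tour). Using the optimal tour of $[\cH_A]\cup(x+C)$, define
\begin{align*}
\lambda(C)&:=R^{-d}\int_B\E\Big[\sum_{p\in x+C}\mathbf n(p)\cdot(p-x)\,\Big|\,\cG_B\Big]dx,\\
M(C)&:=R^{-d}\int_B\E\Big[\sum_{p\in x+C}\ \max_{p'\in[\cH_A]}\|p-p'\|^{-1}\,\Big|\,\cG_B\Big]dx,
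\end{align*}
where an empty maximum is zero. Clearly $|\lambda(C)|\le2|C|r(C)$. The mean measure of $[\cH_A]$ has bounded density and $1/\|y\|$ is locally integrable, so $\E M(C)\le c|C|$.

Replace $x+C$ by $x+tC$, with $t\ge0$, keeping the order of the tour. An edge within the cluster has its length multiplied by exactly $t$. To an edge leaving the cluster we apply \eqref{second}, with $\|h\|\le|t-1|r(C)$. The first order terms add up to $(t-1)\sum_p\mathbf n(p)\cdot(p-x)$. Averaging gives
\begin{equation}\label{dilate}
m(tC)\le m(C)+(t-1)\lambda(C)+(t-1)^2r(C)^2M(C).
\end{equation}

\subsection{Random cluster laws}

Call $C$ a \emph{smooth atom} of $\nu$ if there is $\theta\in(0,\nu(\{C\})]$ such that, with
\[
\nu_t:=\nu+\theta(\delta_{tC}-\delta_C),
\]
the function $t\mapsto\beta(\nu_t)$ is differentiable at $t=1$.

\begin{prop}\label{prop:smooth}
If $\nu$ is admissible and its smooth atoms are dense in $\cC$, then (H) holds.
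\end{prop}

\begin{proof}
We first show that $\lambda(C)$ converges when $C$ is a smooth atom. Write $\cH_B$ as the union of a Poisson process of copies of $C$, with intensity $\theta$, and an independent remainder. Dilate each of these copies by $t\geq0$ about its centre, and call the resulting point set $\cY_t$. Its cluster law is $\nu_t$. With $\cX:=[\cH_{A\setminus B}]$, put
\[
\eta(t):=R^{-d}\,\E[T(\cX\cup\cY_t)-T_v(\cX)\mid\cG_B].
\]
By Lemma \ref{lem:lln}, $\eta(t)\lto\beta(\nu_t)$ for each $t$.

Deform the optimal tour for $t=1$, as in the proof of \eqref{dilate}. Now $\|h\|\le2|t-1|r(C)$, since both ends of an edge may move. The resulting bound is a sum over the dilated clusters, and the Mecke formula turns it into
\[
\eta(t)\le\eta(1)+\theta(t-1)\lambda(C)+4\theta(t-1)^2r(C)^2M(C).
\]
Taking $t=1\pm\delta$, and writing $M':=4\theta r(C)^2M(C)$, we get
\[
\frac{\eta(1+\delta)-\eta(1)}\delta-\delta M'\ \le\ \theta\lambda(C)\ \le\ \frac{\eta(1)-\eta(1-\delta)}\delta+\delta M'.
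\]
Let $R\to\infty$ and then $\delta\downarrow0$. This shows that $\theta\lambda(C)\lto\frac{d}{dt}\beta(\nu_t)|_{t=1}$.

Now let $C$ be arbitrary and $N\ge1$. For $i\in[N]$, choose a smooth atom $C_i$ of the same size as $C$, such that the distances between corresponding points of $(N/i)C_i$ and $C$ sum to at most $N^{-2}$. Put $m_i:=m((i/N)C)$. Apply \eqref{dilate} to $C_i$ with $t=(i\pm1)/i$, and use \eqref{lip}. This gives
\[
m_{i\pm1}-m_i\le\pm\lambda(C_i)/i+N^{-2}M_i,
\]
where $M_i\geq0$ and $\E M_i$ is bounded by a constant depending only on $C$ and $\nu$. Sum over $i\in[N]$, for each choice of sign. By \eqref{lip}, both $|m_1-m_0|$ and $|m_{N+1}-m_N|$ are $O(1/N)$. Hence
\[
\E\Big|m(C)-m(o)-\sum_{i=1}^N\lambda(C_i)/i\Big|=O(1/N),
\]
uniformly in $A$ and $B$. The sum converges to a constant, and $N$ is arbitrary. So $m(C)-m(o)$ converges to a constant, and Lemma \ref{lem:const} applies.
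\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ae}]
Each moment of $\nu$ has finite expectation, so $\nu$ is almost surely admissible. Also the $C^*_j$ are almost surely dense in $\cC$.

Fix $j$. Condition on $(C^*_i)_{i\ne j}$ and on $|C^*_j|=k$, and write $\nu=\nu'+\theta\delta_{C^*_j}$ with $\theta=\eps p_j$. By coupling and the Lipschitz property of $T$, the function $C\mapsto\beta(\nu'+\theta\delta_C)$ is Lipschitz on $(\R^d)^k$. By Rademacher's theorem it is differentiable almost everywhere, and hence almost surely at $C^*_j$.

Thus almost surely every $C^*_j$ is a smooth atom. Now apply Proposition \ref{prop:smooth} and Theorem \ref{th:gen}.
\end{proof}

\subsection{Independent uniform points}

\begin{proof}[Proof of Theorem \ref{th:unif}]
Let $\cY:=[\cH_B]$, and let $\cX$ be any deterministic finite set outside $B$. Let $\Gamma$ be the optimal tour of $\cX\cup\cY$. Write $S_\phi^B(\Gamma)$ for the local statistic with $y_1,\dots,y_k$ restricted to $\cY$. We claim that
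\begin{equation}\label{stat}
\sup_{\cX}\big|R^{-d}\,\E S^B_\phi(\Gamma)-\bar\phi\big|\to0\quad\text{as }R\to\infty .
\end{equation}

Assume that $\cY\ne\varnothing$. Insert $v$ into $\Gamma$ next to a point of $\cY$, apply Lemma \ref{lem:cut} (here $\cW=\varnothing$), and delete $v$ again. Since $T(\cX\cup\cY)\le T_v(\cX)+T_v(\cY)$, this gives a tour $\Gamma'$ of $\cY$ with
\[
\len(\Gamma')\le T(\cY)+cR(1+|\cY|)^{(d-2)/(d-1)}.
\]
So these tours are asymptotically optimal, whatever sets $\cX$ are chosen for the various $R$.

With boundedly many exceptions, a point of $\cY$ has the same neighbours in $\Gamma'$ as in $\Gamma$ unless one of its neighbours in $\Gamma$ lies in $\cX$. In that case the point lies within $R^{1/2}$ of $\partial B$, or is an end of an edge longer than $R^{1/2}$. By Lemma \ref{lem:long}, the expected number of such points is $O(R^{d-1/2})$. The Cauchy--Schwarz inequality now gives $\E|S_\phi^B(\Gamma)-S_\phi(\Gamma')|=o(R^d)$, and \eqref{stat} follows from the hypothesis.

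Let $\varphi$ be bounded and measurable with compact support in $(\R^d)^k$. Substituting $y_i=x+a_i$, we see that $\int\varphi(C)\lambda(C)\,dC$ equals
\[
R^{-d}\int_B\int_{(\R^d)^k}\varphi(y_1-x,\dots,y_k-x)\sum_{i=1}^k(y_i-x)\cdot\E[\mathbf n(y_i)\mid\cG_B]\,dy\,dx ,
\]
where $\mathbf n$ refers to the optimal tour of $[\cH_A]\cup\{y_1,\dots,y_k\}$. At a cost of $O(1/R)$, we may integrate over $x\in\R^d$ and $y\in B^k$ instead. By the multivariate Mecke formula, the result is a sum of $k$ terms of the form $R^{-d}\E[S^B_\phi(\Gamma)\mid\cG_B]$. So by \eqref{stat} it converges to a constant.

The function $a\mapsto m(aC)$ is Lipschitz, and by \eqref{dilate} its derivative equals $\lambda(aC)/a$ almost everywhere. Hence
\[
\int\varphi(C)\,(m(C)-m(o))\,dC=\int_0^1\int\varphi(C)\,\frac{\lambda(aC)}a\,dC\,da .
\]
The right side converges to a constant, by the previous paragraph and dominated convergence. Take $\varphi$ to be a probability density concentrated near a given cluster $C$, and use \eqref{lip}. It follows that $m(C)-m(o)$ converges to a constant. Now apply Lemma \ref{lem:const} and Theorem \ref{th:gen}.
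\end{proof}

\section{Proof of the general theorem}\label{secproof}

In this section $A=Q_s$ and $L=L_A$. We first show, for every admissible $\nu$, that the conditional kernels $g_{k,B}$ vary slowly under translations. Condition (H) controls their spatial averages, and will therefore control the kernels themselves.

\subsection{Translating the points}

\begin{lemm}\label{lem:four}
Let $G$ be a function of $\cH_A$ with $\E G^4<\infty$. Suppose that $\|D_{(x,C)}G\|_4\le c+2|C|r(C)$ for all $x\in B$ and $C\in\cC$. Then $\|G-\E[G\mid\cG_B]\|_4\le cR^{d/2}$.
\end{lemm}

\begin{proof}
Put $\tilde G:=G-\E[G\mid\cG_B]$. For $z\in\bX_B$ we have $D_z(\tilde G^2)=2\tilde G D_zG+(D_zG)^2$. Apply the conditional form of \eqref{fock} to $\tilde G^2$ and to $\tilde G$. With H\"older's and Minkowski's inequalities, this gives
\begin{align*}
\E\tilde G^4&=\E\Var(\tilde G^2\mid\cG_B)+\E\big(\E[\tilde G^2\mid\cG_B]^2\big)\\
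&\le\int_{\bX_B}\big(8\|\tilde G\|_4^2\|D_zG\|_4^2+2\|D_zG\|_4^4\big)dz+\Big(\int_{\bX_B}\|D_zG\|_4^2\,dz\Big)^2 .
\end{align*}
Thus $\|\tilde G\|_4^4\le cR^d\|\tilde G\|_4^2+cR^{2d}$, and the result follows.
\end{proof}

For $\delta\in(0,1)$, let $B^\delta$ be the cube of side $(1-\delta)R$ concentric with $B$. A map of $\R^d$ acts on clusters by moving their centres, so that each cluster is translated rigidly.

\begin{lemm}[Opposite deformations]\label{lem:flow}
Fix $\ell\ge1$ and $\delta\in(0,1)$. There are a constant $c_0$ and a function $\gamma(R)\to0$ with the following property. For all sufficiently large $R$, all $B\subset A$ of side $R$, and all $u\in Q_\ell$, there are volume-preserving bijections $\Phi_+,\Phi_-$ of $\R^d$ such that:
\begin{itemize}
\item[(i)] $\Phi_\pm$ is the identity off $B$, moves no point further than $c_0$, and is translation by $\pm u$ on $B^\delta$;
\item[(ii)] with $L_\pm:=T([\Phi_\pm\cH_A])$ and $W:=L_++L_--2L$, we have
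\[
\E(W-c_0R^{d-2})^+\le\gamma(R)R^{d-2}.
\]
\end{itemize}
\end{lemm}

\begin{proof}
Take the origin at the centre of $B$. Let $\chi$ be smooth, compactly supported in the interior of $Q_1$, and equal to $1$ on $(1-\delta/2)Q_1$. Define a vector field $V$ with coordinates
\[
V_i(x):=\frac1{d-1}\sum_{j=1}^d\frac{\partial}{\partial x_j}\big[\chi(x/R)\,(x_ju_i-x_iu_j)\big].
\]
It is divergence-free by antisymmetry, is supported in $B$, and equals $u$ on $B^{\delta/2}$. Its derivatives of order $j\le2$ are bounded by $cR^{-j}$. Let $\Phi_\pm$ be its flow at time $\pm1$. Then (i) holds for large $R$.

Put $\phi_\pm(x):=\Phi_\pm(x)-x$. From the differential equations for the flow and its derivative,
\[
\phi_\pm=\pm V+O(1/R),\qquad\nabla\phi_\pm=\pm\nabla V+O(1/R^2).
\]
Given $x,x'\in\R^d$, write $h_\pm:=\phi_\pm(x)-\phi_\pm(x')$ and $\rho:=\min(\|x-x'\|,R)$. It follows that $\|h_\pm\|\le c\rho/R$ and $\|h_++h_-\|\le c\rho/R^2$.

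Use the optimal tour of $[\cH_A]$, in the same order, for both deformed configurations. An edge changes only if it joins two different clusters $(x,C)$ and $(x',C')$, at least one of which is centred in $B$. Let $e$ be its edge vector. By \eqref{second},
\begin{equation}\label{Wbound}
W\le cR^{-2}\sum_e\Big(\rho+\frac{\rho^2}{\|e\|}\Big),
\end{equation}
where the sum is over such edges.

Put $r:=r(C)+r(C')$. If $\|x-x'\|\le2\|e\|$, the summand is at most $6\min(\|e\|,R)$. Otherwise, since $\|x-x'\|\le\|e\|+r$, we have $\|x-x'\|\le2r$ and $\|e\|\le r$. The summand is then at most $6r^2/\|e\|$.

By Lemma \ref{lem:long}, the edges with an endpoint in $Q_{3R}$ satisfy
\[
\sum\int_1^R\mathbf 1\{\|e\|\ge t\}\,dt\le c\int_1^R(R/t)^d\,dt\le cR^d .
\]
If a cluster $(x,C)$ centred in $B$ has a point outside $Q_{3R}$, then $R\le r(C)$. So the sum in \eqref{Wbound} is at most $cR^d+c\sum_{z\in\cH_B}\xi(z)$, where for $z=(x,C)$,
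\[
\xi(z):=|C|(1+r(C))+\sum_{(x',C')\in\cH\setminus\{z\}}\ \sum_{p\in x+C}\ \sum_{p'\in x'+C'}\frac{r^2\,\mathbf 1\{\|p-p'\|\le r\}}{\|p-p'\|}.
\]
By the Mecke formula and admissibility, the sum of $\xi$ over the clusters centred in a unit cube has finite mean. By the ergodic theorem for the stationary process $\cH$, the average $R^{-d}\sum_{z\in\cH_B}\xi(z)$ converges in $L^1$ to a constant. Its law depends only on $R$, so (ii) follows.
\end{proof}

Since $\Phi_\pm$ preserves volume and fixes the complement of $B$, the process $\Phi_\pm\cH_A$ has the same conditional law as $\cH_A$, given $\cG_B$. Consequently
\begin{equation}\label{kernW}
\E[W\mid\cG_B]=0,\qquad \E[D_z^kL_\pm\mid\cG_B]=g_{k,B}(\Phi_\pm z).
\end{equation}
Moreover $L_\pm$, like $L$, satisfies the hypothesis of Lemma \ref{lem:four}.

By a \emph{tiling} we mean a partition of $A$ into congruent cubes, up to null sets.

\begin{lemm}[Slow variation]\label{lem:slow}
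Fix $k,K,\ell\ge1$ and $\eps>0$. There is $R^*$ such that for every $s\ge R^*$ there is a tiling by cubes $B$ of side $R\in[\ell/\eps,R^*]$ with the following property. For all $j\le k$ and $u\in Q_\ell$,
\[
\sum_B\int_B\int_{\cS_{j,K}}\E\big(g_{j,B}(x+u+w)+g_{j,B}(x-u+w)-2g_{j,B}(x+w)\big)^2dw\,dx\le\eps s^d .
\]
\end{lemm}

\begin{proof}
By the moment bounds after \eqref{gdef}, the integral over $w$ is bounded by a constant depending only on $k,K,\ell$ and $\nu$. So we may discard any set of $x$ that fills a sufficiently small proportion of each $B$. Choose $\delta$ so small that $B\setminus B^{2\delta}$ fills at most half of this proportion, and apply Lemma \ref{lem:flow}. Let $J,H$ be large integers and let $R_0\ge\max(J,\ell/\eps)$. These three numbers are chosen later, and constants $c$ in this proof do not depend on them. Put $R^*:=R_0J^H$.

\emph{Step 1: choosing the scale.} Divide a cube $B$ into $J^d$ congruent subcubes $B_i$, its \emph{children}. For $G\in L^2$ put
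\begin{align*}
P_iG&:=\E[G\mid\cG_B,\cH_{B_i}]-\E[G\mid\cG_B],\\
N_B(G)&:=\Big\|G-\E[G\mid\cG_B]-\sum_iP_iG\Big\|_2 .
\end{align*}
Then $N_B(G)^2$ is the weight, for $G$, of the tuples having centres in at least two children.

For $U\subset A$, let $\omega(U)$ be the weight, for $L$, of the tuples having a centre in $U$. By \eqref{fock} and \eqref{mom}, $\omega(U)\le\int_{\bX_U}\E(D_zL)^2dz\le c\,\mathrm{Vol}(U)$. Also
\[
N_B(L)^2\le\sum_i\omega(B_i)-\omega(B).
\]
Sum this over all the cubes of the $H$ nested tilings with sides $sJ^{-m}\in[R_0,R^*)$. The right side telescopes to at most $cs^d$. So one of these tilings satisfies $\sum_BN_B(L)^2\le cs^d/H$. Fix it, and write $\operatorname{av}$ for the average over its cubes.

Now fix $u\in Q_\ell$. By change of variables, $N_B(L_\pm)^2$ is the weight, for $L$, of the tuples with centres in at least two of the sets $\Phi_\pm(B_i)$. Such a tuple either has centres in two children, or has a centre in $B$ within distance $c_0$ of the boundary of a child. Therefore $N_B(L_\pm)^2\le N_B(L)^2+cJR^{d-1}$, and so
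\begin{equation}\label{nearadd}
\operatorname{av}R^{-d}N_B(W)^2\le c\,(1/H+J/R).
\end{equation}

\emph{Step 2: Gaussian tails.} Put $\xi_i:=R^{-d/2}P_iW$. Given $\cG_B$, these variables are independent and centred. Let $S:=\sum_i\xi_i$ and $\Sigma:=\sum_i\E[\xi_i^2\mid\cG_B]$. Since $P_iW$ is a conditional expectation of $W-\E[W\mid\cG_{B_i}]$, Lemma \ref{lem:four} gives $\|\xi_i\|_4\le cJ^{-d/2}$. Hence
\[
\|\Sigma\|_2\le c,\qquad\sum_i\E|\xi_i|^3\le cJ^{-d/2}.
\]

Fix a smooth nondecreasing function $q$ with bounded third derivative, vanishing on $(-\infty,c_0]$, and with $0<q(y)\le y-c_0$ for $y>c_0$. Let $Z$ be standard normal, and put $\bar q(t):=\E q(\sqrt t\,Z)$. Then $\bar q$ is nondecreasing, and $\bar q(t)>0$ for $t>0$. Lindeberg's replacement argument, applied conditionally on $\cG_B$, gives
\[
\E\bar q(\Sigma)\le\E q(S)+cJ^{-d/2}.
\]
Because $d\le4$, we have $R^{d-2}\le R^{d/2}$. Thus Lemma \ref{lem:flow}(ii) and \eqref{kernW} give
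\[
\E q(S)\le\E(S-c_0)^+\le\gamma(R)+R^{-d/2}N_B(W).
\]
Combining these bounds with \eqref{nearadd},
\[
\operatorname{av}\E\bar q(\Sigma)\le cJ^{-d/2}+\gamma(R)+c\,(1/H+J/R)^{1/2}.
\]
For any $t>0$, Markov's inequality and the Cauchy--Schwarz inequality give
\[
\operatorname{av}\E\Sigma\le t+c\,\big(\operatorname{av}\E\bar q(\Sigma)/\bar q(t)\big)^{1/2}.
\]
So $\operatorname{av}\E\Sigma$ can be made as small as we please, uniformly in $u$ and $s$, by taking first $J$, and then $H$ and $R_0$, large.

\emph{Step 3: the kernels.} Apply \eqref{fock} to each $P_iW$, conditionally on $\cG_B$. By \eqref{kernW},
\[
R^d\,\E\Sigma\ge\frac1{j!}\sum_i\int_{\bX_{B_i}^j}\E\big(g_{j,B}(\Phi_+z)+g_{j,B}(\Phi_-z)-2g_{j,B}(z)\big)^2dz .
\]
Suppose that $x\in B^{2\delta}$ is further than $K$ from the boundary of every child, and that $R_0\ge2K/\delta$. Then for $w\in\cS_{j,K}$, all centres of $x+w$ lie in $B^\delta$ and in a single child. In particular $\Phi_\pm(x+w)=x\pm u+w$. The remaining $x\in B^{2\delta}$ fill a proportion at most $cJK/R_0$ of $B$, and may be discarded if $R_0$ is large. Summing over $B$ completes the proof.
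\end{proof}

\subsection{Locality of the kernels}

From now on we assume (H).

\begin{prop}\label{prop:local}
Fix $k,K\ge1$ and $\eps>0$. There is $R^*$ such that for every $s\ge R^*$ there is a tiling by cubes $B$ of side at most $R^*$ with
\[
\sum_B\int_B\int_{\cS_{j,K}}\E\big(g_{j,B}(x+w)-\kappa_j(w)\big)^2dw\,dx\le\eps s^d\qquad\text{for all }j\le k.
\]
\end{prop}

\begin{proof}
Suppose that $x+Q_\ell\subset B$, so that $\cG_B\subset\cG_{x+Q_\ell}$. By \eqref{gdef},
\begin{align*}
\bar g_j(x,w)&:=\ell^{-d}\int_{Q_\ell}g_{j,B}(x+u+w)\,du\\
&\phantom{:}=\sum_{\varnothing\ne I\subset[j]}(-1)^{j-|I|}\,\E[m_{A,x+Q_\ell}(C_I)\mid\cG_B].
\end{align*}
By \eqref{mom}, the convergence in (H) also holds in $L^2$. Compare with \eqref{kappa}, and use Jensen's inequality and dominated convergence. Given $\eps'>0$, we can thus choose $\ell$ so that
\[
\int_{\cS_{j,K}}\E(\bar g_j(x,w)-\kappa_j(w))^2dw\le\eps'
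\]
for all $j\le k$ and all such $x$, $B$ and $A$.

Take the tiling given by Lemma \ref{lem:slow} for this $\ell$ and for $\eps'$. Since $Q_\ell$ is symmetric, $\bar g_j(x,w)-g_{j,B}(x+w)$ is half the average over $u\in Q_\ell$ of the second difference in that lemma. So the points $x$ with $x+Q_\ell\subset B$ contribute at most $4\eps's^d$ to the sum in the proposition.

The other points fill a proportion at most $d\ell/R\le d\eps'$ of each cube. By the moment bounds they contribute at most $c\eps's^d$, with $c$ independent of $\ell$. Now take $\eps'$ small.
\end{proof}

Let $f_k(z):=\E D^k_zL=\E g_{k,B}(z)$, and write $\operatorname{rad}(z):=\max_i\|x_i-x_1\|$. By Proposition \ref{prop:local} and Jensen's inequality, for all $k$ and $K$,
\begin{equation}\label{near}
\lim_{s\to\infty}s^{-d}\int_A\int_{\cS_{k,K}}(f_k(x+w)-\kappa_k(w))^2dw\,dx=0 .
\end{equation}
By \eqref{fock} and \eqref{mom}, for all $k_0\geq1$,
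\begin{equation}\label{high}
\Var L\le cs^d,\qquad\sum_{k>k_0}\frac1{k!}\int_{\bX_A^k}f_k^2\le cs^d/k_0 .
\end{equation}

\begin{lemm}\label{lem:far}
For each $k$,
\[
\lim_{K\to\infty}\ \limsup_{s\to\infty}\ s^{-d}\int_{\bX_A^k}f_k(z)^2\,\mathbf 1\{\operatorname{rad}(z)>K\}\,dz=0.
\]
\end{lemm}

\begin{proof}
Let $\eps>0$ and $K_0:=1$. Given $K_i$, take $R^*$ from Proposition \ref{prop:local} with $K=K_i$, and set $K_{i+1}:=K_i+\sqrt d\,R^*$. For large $s$, let $\mathcal T_i$ be the corresponding tiling.

Suppose that $\operatorname{rad}(z)>K_k$. At least one of the $k$ intervals $(K_i,K_{i+1}]$, $0\le i<k$, contains none of the $k-1$ distances $\|x_l-x_1\|$, $l\geq2$. For this $i$, the centres within $K_i$ of $x_1$ form a proper subset of all the centres. The remaining centres lie outside the cube $B\in\mathcal T_i$ that contains $x_1$.

There are at most $k2^k$ choices for $i$ and the subset. By symmetry we may take the subset to be $\{x_1,\dots,x_j\}$ with $j<k$. For $z\in\bX_A^j$, apply \eqref{fock} to $g_{j,B}(z)=\E[D^j_zL\mid\cH_{A\setminus B}]$. This gives
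\[
\frac1{(k-j)!}\int_{\bX_{A\setminus B}^{k-j}}f_k(z,z')^2\,dz'\le\Var g_{j,B}(z)\le\E(g_{j,B}(z)-\kappa_j(z))^2 .
\]
Integrate over $z$ with $x_1\in B$ and $\operatorname{rad}(z)\le K_i$, and sum over $B\in\mathcal T_i$. By Proposition \ref{prop:local}, the tuples with $\operatorname{rad}(z)>K_k$ contribute at most $k2^kk!\,\eps s^d$ in total. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:gen}}

\emph{The Poisson case.} By \eqref{near}, \eqref{high}, Lemma \ref{lem:far} and \eqref{fock}, we have $\sigma^2<\infty$ and $s^{-d}\Var L\to\sigma^2$. For a cube $B$ of a fixed grid with side $M$, put
\[
Y_B:=\sum_{k\le k_0}\frac1{k!}\,I_k\big(\kappa_k\mathbf 1_{\bX_B^k}\big).
\]
These variables are independent, identically distributed, centred and square-integrable.

Consider the kernels of $L-\sum_{B\subset A}Y_B$. Those of order greater than $k_0$ are controlled by \eqref{high}. On tuples with $\operatorname{rad}(z)>K$, the others are controlled by Lemma \ref{lem:far} and the square-integrability of $\kappa_k$ on $\cS_k$. On tuples with $\operatorname{rad}(z)\le K$ we use \eqref{near}. For each shape, only a proportion $O(K/M+M/s)$ of its translates fail to lie in a single grid cube contained in $A$. Thus
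\[
\lim_{k_0\to\infty}\ \limsup_{M\to\infty}\ \limsup_{s\to\infty}\ s^{-d}\,\E\Big(L-\E L-\sum_{B\subset A}Y_B\Big)^2=0 .
\]

Let $N$ be the number of clusters in $\cH_A$. The covariance of $Y_B$ with the number of clusters in $\cH_B$ is $M^d\alpha$. The classical bivariate CLT and the last display now give
\begin{equation}\label{joint}
s^{-d/2}(L-\E L,\ N-s^d)\ \Longrightarrow\ (\tau Z_1+\alpha Z_2,\ Z_2),
\end{equation}
where $Z_1,Z_2$ are independent standard normal variables and $\tau^2=\sigma^2-\alpha^2$. Since the variances converge, the variables $s^{-d}(L-\E L)^2$ are uniformly integrable.

\medskip
\emph{A fixed number of clusters.} Take $s=n^{1/d}$. Construct $\cH_A$ from the first $N$ terms of a sequence of independent clusters with uniform centres in $A$, where $N$ is Poisson with mean $n$ and independent of the sequence. Let $L^{(m)}$ be the tour length for the first $m$ clusters. Then $L=L^{(N)}$, and $L^{(n)}$ has the law of $n^{1/d}T(\cX_n)$.

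By the remark after \eqref{mom}, $\|L^{(m+1)}-L^{(m)}\|_2\le c$ for $m\ge n/2$. Fix $\delta\in(0,1/2)$, and let $F$ be the event that $|N-n|\le\delta\sqrt n$. Then
\[
\E[(L-L^{(n)})^2\mid F]\le c\delta^2n ,
\]
while conditioning on $F$ does not change the law of $L^{(n)}$.

By \eqref{joint} and uniform integrability, the conditional law of $n^{-1/2}(L-\E L)$ given $F$ converges, in the quadratic Wasserstein distance, to that of $\tau Z_1+\alpha Z_2$ given $|Z_2|\le\delta$. Letting $n\to\infty$ and then $\delta\downarrow0$, we find that $n^{-1/2}(L^{(n)}-\E L)$ converges to $N(0,\tau^2)$ in the same distance. Its mean therefore tends to $0$ and its variance to $\tau^2$. This gives both limits in the definition of the CLT.

\medskip
\emph{Positivity of the variance.} Since $\int\psi^2d\nu\ge\alpha^2$, we have
\[
\tau^2\ge\sum_{k\ge2}\frac1{k!}\int_{\cS_k}\kappa_k^2 .
\]
Suppose that $\tau=0$, and fix $C$ in the support of $\nu$. By continuity, for each $k\ge2$ the function $\kappa_k$ vanishes on all tuples $((x_1,C),\dots,(x_k,C))$. Inverting \eqref{kappa} gives
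\[
\psi\Big(\bigcup_{i\le k}(x_i+C)\Big)=k\psi(C)\qquad\text{for all }x_1,\dots,x_k.
\]
Taking $k=2$ and $x_1=x_2$ shows that $\psi(C)=0$. Every finite set lies in a finite union of translates of $C$, so $\psi$ vanishes identically by monotonicity.

On the other hand, let $\cY$ be a cubic grid of $M^d$ points with spacing $1/M$ in the interior of $Q_1$, where $M\ge2$. Then $T(\cY)\ge M^{d-1}$. Apply \eqref{cut} to the sets $[\cH_A]$ and $x+\cY$ and the cube $x+Q_1$. Here $\E|\cW|\le\int|C|\,\nu(dC)$, so
\[
\E\Delta_A(x,\cY)\ge M^{d-1}-cM^{d(d-2)/(d-1)}.
\]
Since $d(d-2)/(d-1)<d-1$, we get $\psi(\cY)>0$ for large $M$. This contradiction shows that $\tau>0$, and completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AW} Aizenman, M. and Wehr, J. (1990). Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} {\bf 130}, 489--528.
\bibitem{Aldous} Aldous, D. J. (2001). The $\zeta(2)$ limit in the random assignment problem. \emph{Random Structures Algorithms} {\bf 18}, 381--418.
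\bibitem{BHH} Beardwood, J., Halton, J. H. and Hammersley, J. M. (1959). The shortest path through many points. \emph{Proc. Cambridge Philos. Soc.} {\bf 55}, 299--327.
\bibitem{Ch14} Chatterjee, S. (2014). A short survey of Stein's method. \emph{Proceedings of the International Congress of Mathematicians, Seoul}, Vol. IV.
\bibitem{Ch19} Chatterjee, S. (2019). A general method for lower bounds on fluctuations of random variables. \emph{Ann. Probab.} {\bf 47}, 2140--2171.
\bibitem{DHP} Dario, P., Harel, M. and Peled, R. (2024). Quantitative disorder effects in low-dimensional spin systems. \emph{Comm. Math. Phys.} {\bf 405}.
\bibitem{HSY} Hunt, B. R., Sauer, T. and Yorke, J. A. (1992). Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.} {\bf 27}, 217--238.
\bibitem{Imbrie} Imbrie, J. Z. (1985). The ground state of the three-dimensional random-field Ising model. \emph{Comm. Math. Phys.} {\bf 98}, 145--176.
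\bibitem{Israel} Israel, R. B. (1979). \emph{Convexity in the Theory of Lattice Gases.} Princeton University Press.
\bibitem{KL} Kesten, H. and Lee, S. (1996). The central limit theorem for weighted minimal spanning trees on random points. \emph{Ann. Appl. Probab.} {\bf 6}, 495--527.
\bibitem{LP} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process.} Cambridge University Press.
\bibitem{MP} Mitsche, D. and Penrose, M. D. (2021). Limit theory of combinatorial optimization for random geometric graphs. \emph{Ann. Appl. Probab.} {\bf 31}.
\bibitem{PY} Penrose, M. D. and Yukich, J. E. (2001). Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} {\bf 11}, 1005--1041.
\bibitem{Pfister} Pfister, C.-E. (1981). On the symmetry of the Gibbs states in two dimensional lattice systems. \emph{Comm. Math. Phys.} {\bf 79}, 181--188.
\bibitem{Rhee} Rhee, W. T. (1991). On the fluctuations of the stochastic traveling salesperson problem. \emph{Math. Oper. Res.} {\bf 16}, 482--489.
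\bibitem{Steele} Steele, J. M. (1997). \emph{Probability Theory and Combinatorial Optimization.} SIAM, Philadelphia.
\bibitem{Su} Su, Z.-Y. (2026). A boundary comparison method for Gaussian fluctuations in planar Euclidean optimization. arXiv:2611.31241.
\bibitem{Yukich} Yukich, J. E. (1998). \emph{Probability Theory of Classical Euclidean Optimization Problems.} Lecture Notes in Mathematics {\bf 1675}, Springer.
\end{thebibliography}

\end{document}
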